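\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bn}{\mathbf n}
\newcommand{\ve}{\varepsilon}
\newcommand{\Osc}{\operatorname{Osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Langevin diffusions in rough periodic potentials: bounded mobility at vanishing friction and large mass asymptotics}
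\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the effective diffusivity $D_\gamma$ of the second order Langevin equation with friction $\gamma$ in a periodic potential. In dimension one, $D_\gamma$ is of order $1/\gamma$ for every potential, just as for the overdamped equation. We show that this law can fail completely in every dimension $d\ge2$. For a dense set of potentials whose force is H\"older continuous with every exponent below $1/2$, the matrix $D_\gamma$ is bounded above and below by multiples of $1/(1+\gamma)$, for all $\gamma>0$. A time-independent conservative force can therefore act as a friction which persists when the heat bath is removed. For a generic potential of this regularity, $\gamma D_\gamma\to0$. The proof rests on a Poincar\'e inequality on energy surfaces whose constant does not depend on the friction. The potentials are explicit and deterministic.
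\end{abstract}

\maketitle

\section{Introduction}

A particle of unit mass in a potential $V$, in contact with a heat bath at unit temperature, obeys the Langevin equation
\begin{equation}\label{Eq:Langevin}
\ddot q_t=-\nabla V(q_t)-\gamma\dot q_t+\sqrt{2\gamma}\,\dot W_t ,\qquad q_t\in\R^d .
\end{equation}
When $V$ is periodic, $q_t$ behaves over long times like a Brownian motion with covariance $2D_\gamma t$. By the Einstein relation, $D_\gamma$ is also the mobility of the particle. If the inertial term is dropped, the friction can be removed by a change of time, and the effective diffusivity is exactly $\bar D/\gamma$ for a fixed matrix $\bar D$. This paper is about how far the second order equation can depart from that law.

The question comes up in the work of Hu and Spiliopoulos \cite{HS} on large deviations for multiscale Langevin diffusions. Take unit friction and temperature in their model, a rapidly oscillating potential force, and no macroscopic force. With mass parameter $m$, their rate function is
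\begin{equation}\label{Eq:Rate}
S_m(\phi)=\frac12\int_0^T\dot\phi_s\cdot Q_m^{-1}\dot\phi_s\,ds,\qquad Q_m=2\gamma D_\gamma,\qquad \gamma=m^{-1/2}.
\end{equation}
They show that $S_m$ tends to the overdamped rate function as $m\to0$. Whether the two models have comparable tails for all masses is the question of whether $\gamma D_\gamma$ stays away from zero as $\gamma\to0$.

In dimension one it does, by a theorem of Hairer and Pavliotis \cite{HP2}. Their argument uses the integrability of the Hamiltonian motion, and it extends to separable potentials. Simulations of non-separable potentials suggest slower growth of $D_\gamma$, at rates that depend on the potential \cite{BF,PSV}. The lack of a theory in higher dimension is pointed out in \cite{PV}, and \cite{PSV} poses the problem of finding classes of non-separable potentials for which a scaling law can be proved.

Our first goal is to show that the most extreme departure from the law $1/\gamma$ does occur. In every dimension $d\ge2$ we construct potentials for which
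\[
D_\gamma\asymp\frac1{1+\gamma}\qquad\text{for all }\gamma>0 ,
\]
see Theorem \ref{T:Main}. Their force is H\"older continuous with every exponent $\alpha<1/2$, and they are dense among potentials of that regularity. In the notation of \eqref{Eq:Rate}, $Q_m\asymp(1+\sqrt m)^{-1}$.

Our second goal is the estimate behind this. The generator of \eqref{Eq:Langevin} dissipates only through the term $\gamma\Delta_p$. We prove that, for our potentials, it nevertheless controls the distance of a function from its microcanonical average with a constant independent of $\gamma$, see Theorem \ref{T:Poincare}. The constants given by hypocoercivity \cite{Villani} degenerate as $\gamma\to0$, and for $C^2$ potentials they must.

Rough energy landscapes, with structure on many nested scales, are a standard model for proteins \cite{Zwanzig}, and they are one of the motivations of \cite{HS}. Measured relaxation rates of proteins are often fitted by a law of the form $1/(\text{const}+\text{viscosity})$, where the constant is called internal friction \cite{Ansari}. We do not claim to model these experiments. Our result does show that roughness alone can produce a law of this form.

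The closest mathematical work concerns anomalous dissipation of passive scalars. Armstrong and Vicol \cite{AV} built a time-dependent H\"older velocity field in which enhanced diffusion is handed from each scale to the next larger one. We borrow this general idea. Other constructions are in \cite{DEIJ,CCS}, and an autonomous one is in \cite{JS}. In those works the velocity field can be chosen freely among incompressible fields, and the noise is elliptic. Here the phase space field must be $(p,-\nabla V(q))$, so that one function of $q$ has to act on particles of all velocities at once. Moreover the noise is degenerate, and the energy is conserved in the limit. Champagnat and Jabin \cite{CJ} proved that Newton's equation is well posed for bounded forces in $H^{3/4}$, and the exponent $1/2$ already appears in their discussion of optimality.

The mechanism is as follows. Consider ripples of wavelength $\delta$ and height $\delta^{1+\alpha}$ with curved wavefronts. A particle that crosses them is deflected where its path is tangent to a wavefront. By stationary phase, the deflection has size $\delta^{1/2+\alpha}$. If $\alpha<1/2$, this is much larger than $\delta$. So an uncertainty of a few wavelengths in the position becomes a much larger uncertainty, which then randomizes the passage through coarser ripples. Thermal noise starts this cascade, however small $\gamma$ is. The main difficulty is that each step loses a constant factor, while the number of steps is unbounded as $\gamma\to0$. We remove the loss by surrounding each group of ripples with finer groups of $M$ different sizes, and using the size which dissipates least.

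The paper is organized as follows. Section \ref{S:Main} states the results, and Section \ref{S:Construction} defines the potentials. Section \ref{S:Passage} describes the passage of a particle through the ripples. Section \ref{S:Poincare} contains the induction over scales, and Section \ref{S:Proofs} completes the proofs. The proofs of several technical lemmas are in the Appendices.

\section{Problem formulation, assumptions and main results}\label{S:Main}

Let $\T^d=\R^d/\mathbb Z^d$ and $V\in C^1(\T^d)$. We write $p=\dot q$ and $X_t=(q_t,p_t)$. Equation \eqref{Eq:Langevin} has a unique weak solution, with generator
\[
\cL=\cB+\gamma\cA,\qquad \cB=p\cdot\nabla_q-\nabla V\cdot\nabla_p,\qquad \cA=\Delta_p-p\cdot\nabla_p .
\]
Its invariant probability measure on $\T^d\times\R^d$ is $\mu\propto e^{-H}dq\,dp$, where $H=|p|^2/2+V(q)$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm of $L^2(\mu)$. The effective diffusivity is the symmetric matrix defined by
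\[
e\cdot D_\gamma e=\int_0^\infty\E_\mu[(e\cdot p_0)(e\cdot p_t)]\,dt ,\qquad e\in\R^d .
\]
The integral converges, see Appendix \ref{S:AppA}. For smooth $V$, the cell problem $-\cL u=e\cdot p$ has a smooth solution whose derivatives grow at most polynomially (see \cite{HP1,Talay}), and
\begin{equation}\label{Eq:Cell}
e\cdot D_\gamma e=\langle e\cdot p,u\rangle=\gamma\|\nabla_pu\|^2 .
\end{equation}

We work in the Fr\'echet space
\[
\cV=\bigcap_{0<\alpha<1/2}C^{1,\alpha}(\T^d),
\]
in which smooth functions are dense.

\begin{theorem}\label{T:Main}
Let $d\ge2$. There is a dense subset of $\cV$ such that, for each $V$ in it, there is $C<\infty$ with
\begin{equation}\label{Eq:Main}
\frac{1}{C(1+\gamma)}\,\mathrm{Id}\le D_\gamma\le\frac{C}{1+\gamma}\,\mathrm{Id}\qquad\text{for all }\gamma>0 .
\end{equation}
Moreover, $V$ is the limit in $\cV$ of smooth potentials $V_J$ which satisfy \eqref{Eq:Main}, with the same $C$, for all $\gamma\ge\gamma_J$, where $\gamma_J\to0$.
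\end{theorem}

By \eqref{Eq:Cell}, the dissipation $\gamma\|\nabla_pu\|^2$ in the cell problem stays bounded away from zero and infinity as $\gamma\to0$. In this sense Theorem \ref{T:Main} is a statement of anomalous dissipation.

For a smooth function $U$, set
\[
\cE(U)=\gamma\|\nabla_pU\|^2+\|\cL U\|^2 .
\]
Let $\Pi U$ be the conditional expectation of $U$ given $H$ under $\mu$.

\begin{theorem}\label{T:Poincare}
For each potential of Theorem \ref{T:Main} there are $\gamma_0>0$ and $C<\infty$ such that
\[
\int_{\{H\ge\max V+2\}}|U-\Pi U|^2\,e^{-H/2}\,d\mu\le C\,\cE(U)
\]
for all $\gamma\le\gamma_0$ and all smooth $U$ on $\T^d\times\R^d$ with polynomially growing derivatives.
\end{theorem}

It follows from Theorem \ref{T:Main} that failure of the law $1/\gamma$ is the typical behavior in $\cV$.

\begin{corollary}\label{C:Generic}
Let $d\ge2$, and let $g$ be a positive function with $g(\gamma)\to\infty$ as $\gamma\to0$. For $V$ in a residual subset of $\cV$,
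\[
\lim_{\gamma\to0}\gamma D_\gamma=0\qquad\text{and}\qquad\liminf_{\gamma\to0}\frac{|D_\gamma|}{g(\gamma)}=0 .
\]
\end{corollary}

\begin{remark}
The assumption $d\ge2$ is necessary. If $d=1$, then $\gamma D_\gamma$ is bounded below for every $V\in C^1$, see Lemma \ref{L:Basic}.
\end{remark}

\begin{remark}
Theorem \ref{T:Poincare} is false for every $V\in C^2$. Indeed, letting $\gamma\to0$ would show that the Hamiltonian flow is ergodic on almost every high energy surface, and that $0$ is isolated in the spectrum of its generator. But the spectrum of an aperiodic measure preserving flow is the whole imaginary axis.

Our results do not determine the behavior of $D_\gamma$ as $\gamma\to0$ for a fixed smooth potential. We do not know whether \eqref{Eq:Main} is possible with $\alpha\ge1/2$. The large deviations theorem of \cite{HS} assumes a $C^1$ force, so it applies to the potentials $V_J$ but not to $V$. For $V_J$, the rate function \eqref{Eq:Rate} is comparable to $(1+\sqrt m)\int_0^T|\dot\phi_s|^2ds$, uniformly in $J$ and in $m\le\gamma_J^{-2}$.
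\end{remark}

\section{Construction of the potential}\label{S:Construction}

Let $V_0$ be a smooth Morse function on $\T^d$. Such functions are dense in $\cV$. We construct $V=V_0+\Psi$ with $\Psi$ as small as we like in $\cV$. The parameters
\[
v_0\in(0,1],\qquad N,\ M,\ k_1\in\mathbb N,\qquad\gamma_0\in(0,v_0^3]
\]
are fixed in this order. The first and last are small and the others are large, depending on $V_0$ and on the parameters already chosen. The speed $v_0$ is chosen in Section \ref{S:Proofs}, and $M$ in Proposition \ref{P:Block}.

\subsection{Screens}
The perturbation is supported near finitely many flat disks. The next lemma is proved in Appendix \ref{S:AppB}.

\begin{lemma}\label{L:Screens}
There are $\theta\in(0,1)$, $\varrho_0>0$, and finitely many disjoint closed flat $(d-1)$-dimensional disks of radius $\varrho_0$ in $\T^d$, with the following property. For every $q$ and every unit vector $\bn$, the segment $\{q+t\bn:1\le t\le4\}$ crosses one of the disks within distance $\varrho_0/4$ of its center, and the component of $\bn$ normal to that disk is at least $\theta$ in absolute value.
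\end{lemma}

We shrink this periodic configuration by the factor $1/N$, and put $\varrho=\varrho_0/N$. A \emph{screen} is one of the resulting disks together with one of its two unit normals. Near a screen with center $q_*$ we use orthonormal coordinates $q-q_*=(s,y)\in\R\times\R^{d-1}$, where $s$ increases along the chosen normal.

\subsection{Blocks and ripples}
For $k\ge k_1$ let
\[
n=2(d-1),\qquad L_k=8^{-k},\qquad\delta_k=(\log k)^{-k},\qquad\sigma_k=k^{n+3}\delta_k/L_k .
\]
Thus $k$ and $1/L_k$ are both $\delta_k^{-o(1)}$, and $\sigma_{k+1}/\sigma_k$ is comparable to $1/\log k$.

A \emph{block of level $k$} is an interval of the $s$-axis of length $L_k$. Its \emph{core} is its middle half. It has $2M$ \emph{children}: on each side of the core we place consecutive blocks of levels $k+M,k+M-1,\dots,k+1$, with the smallest one touching the core. They fit inside the block, because $\sum_{j\ge1}L_{k+j}=L_k/7$. On each screen we start from the block $[L_{k_1},2L_{k_1}]$ and take all its descendants. For large $k_1$, the cylinders $\{L_{k_1}\le s\le2L_{k_1},\ |y|\le\varrho\}$ of different screens are disjoint.

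Divide the core of each block of level $k$ into $n$ equal intervals, called \emph{ripples of level $k$}. Number them $i=1,\dots,n$ in the order of increasing $s$. Let $\iota(i)\in\{1,\dots,d-1\}$ be congruent to $i$ modulo $d-1$. On the $i$-th ripple, with midpoint $s_i$, define
\begin{equation}\label{Eq:Ripple}
\Psi(s,y)=\sigma_k\Big(\frac{b\lambda_i}{\pi L_k}\Big)^{1/2}\chi_0(\hat s)\chi_1(y)\cos\frac{\varphi}{\lambda_i},
\end{equation}
where
\[
\hat s=\frac{s-s_i}{L_k},\qquad\varphi=y_{\iota(i)}+bL_k\hat s^2,\qquad\lambda_i=k^i\delta_k,\qquad b=16nS,\qquad S=\frac{12}\theta .
\]
The cutoffs $\chi_0,\chi_1$ are smooth with values in $[0,1]$. The function $\chi_0$ is even, supported in $|\hat s|<1/(4n)$, and equal to $1$ for $|\hat s|\le1/(8n)$. The function $\chi_1$ is supported in $|y|<\varrho$ and equal to $1$ for $|y|\le3\varrho/4$. Outside the ripples, $\Psi=0$.

Different ripples have disjoint interiors. The part $\Psi_k$ of $\Psi$ carried by level $k$ satisfies $|\nabla^j\Psi_k|\le\delta_k^{3/2-j-o(1)}$ for $j=0,1,2$. Its $C^{1,\alpha}$ norm is therefore at most $\delta_k^{1/2-\alpha-o(1)}$. Hence $\Psi\in\cV$, and $\Psi\to0$ in $\cV$ as $k_1\to\infty$. For large $k_1$ we also have
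\begin{equation}\label{Eq:Size}
|\Psi_k|\le\sigma_kL_k,\qquad|\nabla\Psi_k|\le\delta_k^{1/3}.
\end{equation}

Let $V_J=V_0+\sum_{k\le J}\Psi_k$, and let $\gamma_J$ be the least number such that
\begin{equation}\label{Eq:gammaJ}
k\sigma_k\le(v_0\gamma_JL_k)^{1/2}\qquad\text{for all }k>J .
\end{equation}
Then $\gamma_J\to0$. Until the end of Section \ref{S:Proofs} we work with the smooth potential $V_J$, which we denote by $V$, and with $\gamma_J\le\gamma\le\gamma_0$. Blocks of all levels remain defined, but those of level greater than $J$ carry no potential.

We call a function $U$ on $\R^d\times\R^d$ \emph{admissible} if $U=e\cdot q+u$, where $e\in\R^d$ and $u$ is smooth and periodic in $q$, with polynomially growing derivatives. Then $\nabla_pU$ and $\cL U$ are periodic, so $\cE(U)$ is defined. Near a screen we use any one of its lifts to $\R^d$.

Up to and including Proposition \ref{P:Block}, the constants $C,c$ depend only on $d,V_0,v_0,N$, unless we say otherwise. In particular, they do not depend on $M$, $J$ or $\gamma$.

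\section{Passage through the ripples}\label{S:Passage}

Fix a screen and a reference speed $v\ge v_0$. We describe a particle that crosses the hyperplane at height $s$, in the direction of increasing $s$, by
\[
z=(y,\eta,E),\qquad\eta=\frac{p_y}v,\qquad E=\frac{H-V_0(q_*)}{v^2}.
\]
Its normal speed $\zeta=p_s/v>0$ is determined by
\[
\zeta^2=2E-2v^{-2}(V-V_0(q_*))-|\eta|^2 .
\]
Put $\nu=\gamma/v^3\le1$. With $s$ as the time variable, \eqref{Eq:Langevin} becomes
\begin{equation}\label{Eq:sSDE}
\begin{aligned}
dy&=\zeta^{-1}\eta\,ds,\\
d\eta&=-\zeta^{-1}\big(v^{-2}\nabla_yV+\gamma v^{-1}\eta\big)ds+(2\nu/\zeta)^{1/2}dB',\\
dE&=\zeta^{-1}\big(\nu d-\gamma v^{-1}(\zeta^2+|\eta|^2)\big)ds+(2\nu/\zeta)^{1/2}(\zeta\,dB^0+\eta\cdot dB'),
\end{aligned}
\end{equation}
where $(B^0,B')$ is a Brownian motion in $\R\times\R^{d-1}$. The \emph{background flow} is the same system with $V=V_0$ and $\gamma=0$. It preserves $dz$, and we denote its solutions by $\bar z(s)$.

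We confine $z$ to the convex windows
\[
\cW_t=\Big\{|y|\le\frac{(2+t)\varrho}4,\ \ |\eta|^2+\frac{(2-t)\theta^2}8\le2E\le6+t\Big\},\qquad0\le t\le1 .
\]
Take $N$ and $k_1$ so large that $V$ and $V_0$ differ from $V_0(q_*)$ by at most $v_0^2\theta^2/32$ on the cylinder. Then $\zeta\ge\theta/4$ and $|dy/ds|\le S$ on $\cW_1$. For real $x\ge k_1$ we write $\cW^x=\cW_{1-8^{-x/4}}$. The distance from $\cW^x$ to the complement of $\cW^{x+1/3}$ is at least $c\,8^{-x/4}$.

The flux of $\mu$ through each hyperplane is the measure
\[
\fm(dz)=\mathrm{const}\cdot v^{d+1}e^{-v^2E}dz .
\]
For an interval $I$ of the $s$-axis, let
\[
\cE(I)=\int_{\{s\in I,\ |y|\le\varrho\}}\big(\gamma|\nabla_pU|^2+|\cL U|^2\big)d\mu .
\]

For $s_0<s_1$, let $K(z,dz')$ be the transition kernel of \eqref{Eq:sSDE} from $s_0$ to $s_1$, killed on leaving the interior of $\cW_1$. Let $K^*$ be the corresponding kernel from $s_1$ to $s_0$ for the particle with reversed momentum, whose state we record by $(y,-p_y/v,E)$. We call both motions \emph{passages}.

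\begin{lemma}\label{L:Palm}
There is a measure $\mathrm P$ on $\cW_1\times\cW_1$ such that
\[
\mathrm P(dz,dz')=\fm(dz)K(z,dz')=\fm(dz')K^*(z',dz),
\]
and, for every admissible $U$,
\[
\int|U(s_1,z')-U(s_0,z)|^2\,d\mathrm P\le C\,\cE([s_0,s_1]).
\]
\end{lemma}

\begin{proof}
Consider the stationary Langevin process. Let $\mathrm P$ be the expected number per unit time of pieces of trajectory that go from $(s_0,dz)$ to $(s_1,dz')$ inside the window. By Rice's formula, crossings of a hyperplane occur with intensity $\fm$. The strong Markov property at the crossings of $\{s=s_0\}$ gives the first formula. The process $(q_{-t},-p_{-t})$ has the same law as $(q_t,p_t)$, which gives the second.

At each crossing of $\{s=s_0\}$ in the window, start a time interval that ends when the particle leaves the window or reaches $s_1$. These intervals have bounded length. They are disjoint, because $s$ increases during each of them. By It\^o's formula, the mean square increment of $U$ over one interval is at most $C\,\E\int(\gamma|\nabla_pU|^2+|\cL U|^2)dt$, with the integral taken over that interval. Summing and using stationarity gives the inequality.
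\end{proof}

At level $k$, the thermal noise changes $\eta$ and $E$ by about $w_k$, and all effects together change $\eta$ by about $\rho_k$, where
\[
w_k=(\nu L_k)^{1/2},\qquad\rho_k=\max(v^{-2}\sigma_k,w_k)\le L_k^{1/2}.
\]
We measure displacements by the norm
\[
|z|_k=\max\Big(\frac{|y|_\infty}{\rho_kL_k},\frac{|\eta|_\infty}{\rho_k},\frac{|E|}{w_k}\Big),\qquad R_k=\{z:|z|_k\le1\}.
\]
For a given $v$ we only use levels $k\ge\max(k_1,v)$. For these levels $v^2w_k=(\gamma vL_k)^{1/2}\le1$. So the density of $\fm$ changes by a bounded factor under shifts in $CR_k$.

An interval is called \emph{$k$-fine} if its length is at most $2L_k$, its endpoints are not interior to any ripple, and it contains no ripple of level less than $k$. The next two lemmas are proved in Appendix \ref{S:AppB}.

\begin{lemma}\label{L:Displacement}
Consider a passage across a $k$-fine interval, in either direction, started in $\cW^{k+1}$ and stopped on leaving $\cW_1$. Let $\bar z$ be the background solution with the same initial value. Then $\E\sup_s|z(s)-\bar z(s)|_k\le C$.
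\end{lemma}

\begin{lemma}\label{L:Spread}
There are $\ve,c_0\in(0,1/4)$, independent of $M$, such that the following holds when $k_1$ is large enough, depending on $M$. Let $[s_0,s_1]$ be the core of a block of level $k$, let $1\le j\le M$, and put $R'=\ve R_{k+j}$. Let $z\in\cW^{k+1/3}$, and let $\bar z$ be its image at $s_1$ under the background flow. Start a passage at $(s_0,z+\xi)$, where $\xi$ is uniform in $R'$. Then its endpoint $Z$ satisfies
\[
\Prob(Z\in\bar z+x+R')\ge c_0\frac{|R'|}{|R_k|}\qquad\text{for all }x\in c_0R_k .
\]
\end{lemma}

\section{A Poincar\'e inequality uniform in the friction}\label{S:Poincare}

Fix an admissible $U$. For a symmetric box $R$ and a convex window $\cW$, define
\[
\Osc(s,R,\cW)=\frac1{|R|}\iint_{z,z'\in\cW,\ z-z'\in R}|U(s,z)-U(s,z')|^2\,\fm(dz)\,dz' .
\]
For $R'\subset R$ and $\ell\in\mathbb N$,
\begin{equation}\label{Eq:Doubling}
\Osc(s,R',\cW)\le\frac{|R|}{|R'|}\Osc(s,R,\cW),\qquad\Osc(s,\ell R,\cW)\le\Theta\,\ell^2\Osc(s,R,\cW).
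\end{equation}
Here $\Theta$ is the largest factor by which the density of $\fm$ changes under a shift in $\ell R$. The second inequality follows by dividing the segment from $z$ to $z'$ into $\ell$ equal steps.

The first lemma moves a bound on the oscillation from one hyperplane to another.

\begin{lemma}\label{L:Transport}
Let $s,s'$ be the endpoints, in either order, of a $k$-fine interval $I$. If $k_1\le x\le k$ and $x'\ge x+1/3$, then
\[
\Osc(s,R_k,\cW^x)\le C\Osc(s',R_k,\cW^{x'})+C\,\cE(I).
\]
\end{lemma}

\begin{proof}
Let $z_1,z_2\in\cW^x$ with $z_1-z_2\in R_k$. Run independent passages from these points, from $s$ to $s'$, with endpoints $Z_1,Z_2$. Across $I$, the background flow moves points by $O(L_k)$ and increases distances in $|\cdot|_k$ by at most a bounded factor. Also $L_k+\rho_k$ is much smaller than $8^{-x/4}$. By Lemma \ref{L:Displacement}, there is therefore an event $G$ of probability at least $1/4$ on which both passages survive, $Z_1,Z_2\in\cW^{x'}$, and $Z_1-Z_2\in CR_k$. Hence
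\[
|U(s,z_1)-U(s,z_2)|^2\le12\,\E\,\mathbf 1_G\Big(|U(s',Z_1)-U(s',Z_2)|^2+\sum_{i=1,2}|U(s,z_i)-U(s',Z_i)|^2\Big).
\]
Integrate against $\fm(dz_1)dz_2/|R_k|$. By Lemma \ref{L:Palm}, the sum contributes at most $C\cE(I)$. By the same lemma, a passage maps $\fm$ to a measure bounded by $\fm$. The density of $\fm$ is comparable at the four points. So the first term contributes at most $C\Osc(s',CR_k,\cW^{x'})$, and \eqref{Eq:Doubling} completes the proof.
\end{proof}

The second lemma passes from a fine resolution to a coarse one. Its constant does not depend on the ratio of the two.

\begin{lemma}\label{L:Core}
Let $[s_0,s_1]$ be the core of a block of level $k$, and let $1\le j\le M$. Then
\[
\Osc(s_1,R_k,\cW^k)\le C\sum_{i=0,1}\Osc(s_i,R_{k+j},\cW^{k+2/3})+C\,\cE([s_0,s_1]).
\]
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{L:Spread}. Let $\xi'$ be uniform in $R'$ and independent of everything else. For $z\in\cW^{k+1/3}$, that lemma and Fubini's theorem give
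\[
\frac{c_0}{|R_k|}\int_{c_0R_k}|U(s_0,z)-U(s_1,\bar z+x)|^2dx\le\E\,\mathbf 1_{\{Z-\bar z\in R_k\}}|U(s_0,z)-U(s_1,Z+\xi')|^2 .
\]
On the right, insert the intermediate values $U(s_0,z+\xi)$ and $U(s_1,Z)$, and integrate against $\fm(dz)$. The points $z+\xi$, $Z$ and $Z+\xi'$ lie in $\cW^{k+2/3}$. The measures obtained for $z+\xi$ and for $Z$ are bounded by $C\fm$. By Lemma \ref{L:Palm} and \eqref{Eq:Doubling}, the result is bounded by the right side of the asserted inequality.

Now let $z_1,z_2\in\cW^k$ with $z_1-z_2\in\frac12c_0R_k$. Compare both $U(s_1,z_1)$ and $U(s_1,z_2)$ with $U(s_0,z)$, and average over those $z$ for which $\bar z-z_1\in\frac12c_0R_k$. These $z$ lie in $\cW^{k+1/3}$, and the map $z\mapsto\bar z$ preserves $\fm$. This bounds $\Osc(s_1,\frac12c_0R_k,\cW^k)$ by a constant times the integral just estimated. We conclude by \eqref{Eq:Doubling}.
\end{proof}

For a block $I$ of level $k$, let $s_I$ be the right endpoint of its core, and put
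\[
a(I)=\Osc(s_I,R_k,\cW^k).
\]

\begin{proposition}\label{P:Block}
If $M$ is large enough, then $a(I)\le C\,\cE(I)$ for every block $I$ of level $k\ge\max(k_1,v)$.
\end{proposition}

\begin{proof}
Let $I_j^-$ and $I_j^+$ be the two children of level $k+j$. Between either of them and the core of $I$ there are only children of higher level, of total length at most $L_{k+j}/7$. So the interval from $s_{I_j^\pm}$ to the nearer end of the core of $I$ is $(k+j)$-fine. Apply Lemma \ref{L:Transport} at level $k+j$, with $x=k+2/3$ and $x'=k+j$, and then Lemma \ref{L:Core}. This gives
\[
a(I)\le C_1\big(\cE(I)+a(I_j^-)+a(I_j^+)\big),\qquad j=1,\dots,M,
\]
where $C_1$ does not depend on $M$. Fix $M\ge2C_1$ and average over $j$:
\[
a(I)\le C_1\cE(I)+\frac12\sum_{I'\text{ child of }I}a(I').
\]
The descendants of $I$ in a given generation have disjoint interiors. Iterating $g$ times, we obtain
\[
a(I)\le2C_1\cE(I)+2^{-g}\sum_{I'\text{ in generation }g}a(I').
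\]
Since $U$ is smooth, a block $I'$ of level $l$ satisfies $a(I')\le C'\rho_l^2\le C'|I'|$, where $C'$ may depend on $U$ and on all the parameters, but not on $I'$. The last sum is therefore at most $C'|I|$. Let $g\to\infty$.
\end{proof}

From now on, constants may also depend on $M$ and $k_1$. We write $\Lambda(v)$ for any quantity of the form $C\exp(Cv^{3/2})$. A \emph{patch} is a set
\[
O=\{(q,\bn):|q-q_0|<r_0,\ |\bn-\bn_0|<r_0\}\subset\R^d\times\mathbb S^{d-1},
\]
where $r_0>0$ is small and fixed. We put
\[
O_v=\big\{(q,p):(q,p/|p|)\in O,\ \ v^2/2\le H-V_0(q_0)\le2v^2\big\}.
\]

\begin{proposition}\label{P:Local}
For every patch $O$, every $v\ge v_0$ and every admissible $U$, there is a function $F$ such that
\[
\int_{O_v}|U-F(H)|^2d\mu\le\Lambda(v)\,\cE(U).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{L:Screens}, the segment $\{q_0+t\bn_0:1/N\le t\le4/N\}$ crosses a screen within $\varrho/4$ of its center, with $\bn_0\cdot\nabla s\ge\theta$. On this screen choose a block $I$ of level $k=\lceil\max(k_1,v)\rceil$.

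Part 1. [Reaching the block]. Start the Langevin process at $x\in O_v$, and run it for time $5/(Nv)$. The force changes $p/v$ by $O(1/N)$ and moves $q$ off its straight path by $O(1/N^2)$. The constants in these two bounds depend only on $V_0$ and $v_0$, whereas $\varrho=\varrho_0/N$. We take $N$ large, and then $r_0$, $L_{k_1}$ and $\gamma_0$ small. Then, with probability at least $1/2$, the particle crosses $\{s=s_I\}$ during this time, at a point $Z\in\cW_0$, and its energy has changed by at most $C\sqrt\gamma\,v$. The last claim follows from $dH=\gamma(d-|p|^2)dt+\sqrt{2\gamma}\,p\cdot dW$.

If $x$ is distributed according to $\mu$, the measure so obtained for $Z$ is at most $C\fm$, by Rice's formula. Also $\int\E|U(s_I,Z)-U(x)|^2d\mu(x)\le C\cE(U)$, by It\^o's formula. Here the expectation is restricted to the event above.

Part 2. [Enlarging the box]. Let $\tilde R=\{|y|_\infty,|\eta|_\infty\le C,\ |E|\le C\sqrt\gamma/v\}$, with $C$ large. We have $\rho_kL_k\ge\delta_k$ and $w_k=(\sqrt\gamma/v)(L_k/v)^{1/2}$. Hence $\tilde R\subset\ell R_k$ for an integer $\ell\le\Lambda(v)$. Shifts in $\tilde R$ change the density of $\fm$ by a factor at most $e^{Cv}$. Applying \eqref{Eq:Doubling} to $\tilde R/\ell$, and using Proposition \ref{P:Block}, we get
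\[
\Osc(s_I,\tilde R,\cW_0)\le\Lambda(v)\,\cE(U).
\]

Part 3. [Conclusion]. Let $x,x'\in O_v$ with $|H(x)-H(x')|\le\sqrt\gamma\,v$, and run independent trajectories from them. With probability at least $1/4$, both behave as in Part 1, and then their crossing points differ by an element of $\tilde R$. The argument of Lemma \ref{L:Transport} now gives
\[
\frac1{\sqrt\gamma\,v}\iint_{x,x'\in O_v,\ |H(x)-H(x')|\le\sqrt\gamma v}|U(x)-U(x')|^2\,d\mu(x)\,dx'\le\Lambda(v)\,\cE(U).
\]
Let $F(h)$ be the Lebesgue average of $U$ over $\{x'\in O_v:|H(x')-h|\le\sqrt\gamma\,v\}$. For the relevant values of $h$, this set has volume at least $c\sqrt\gamma\,v$. Jensen's inequality completes the proof.
\end{proof}

In the coordinates $(q,\bn,H)$, the measure $\mu$ has density proportional to $|p|^{d-2}e^{-H}$, and $|p|$ is comparable to $v$ on $O_v$. Suppose that two patches $O,O'$ overlap in a set of measure at least $c$, and that the energy ranges of $O_v$ and $O'_{v'}$ both contain an interval $\Delta$. Integrating over the overlap, we see that the corresponding functions satisfy
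\begin{equation}\label{Eq:Chain}
\int_\Delta|F(h)-F'(h)|^2e^{-h}dh\le\big(\Lambda(v)+\Lambda(v')\big)\cE(U).
\end{equation}

\section{Bounds for the effective diffusivity}\label{S:Proofs}

We first prove the estimates for $V=V_J$ and $\gamma_J\le\gamma\le\gamma_0$, with constants independent of $J$ and $\gamma$.

\begin{proof}[Proof of Theorem \ref{T:Poincare}]
Cover the connected set $\T^d\times\mathbb S^{d-1}$ by finitely many patches. Let $h\ge\max V_0+1$. For the patch with center $q_0$ take $v^2=2(h-V_0(q_0))\ge2$. Then the energy range of $O_v$ contains $[h,h+1]$. By Proposition \ref{P:Local} and \eqref{Eq:Chain}, there is a single function $F$ with
\[
\int_{\{h\le H\le h+1\}}|U-F(H)|^2d\mu\le C\exp(C(1+|h|)^{3/4})\,\cE(U).
\]
The left side does not increase if $F(H)$ is replaced by $\Pi U$. Multiply by $e^{-h/2}$ and sum over $h\in\max V_0+1+\{0,1,2,\dots\}$. This proves the inequality for $V_J$, on the set $\{H\ge\max V_0+1\}$. For fixed $U$ and $\gamma$, we let $J\to\infty$. Since $V_J$ converges in $C^1$, both $\cE(U)$ and the microcanonical averages above the maximum of the potential converge. Fatou's lemma gives the theorem.
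\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Let $|e|=1$, let $-\cL u=e\cdot p$, and put $U=e\cdot q+u$. Then $U$ is admissible and $\cL U=0$. By \eqref{Eq:Cell},
\[
\cE(U)=e\cdot D_\gamma e=:D .
\]

Part 1. [Lower bound]. Choose a coordinate vector $e_i$ with $|e\cdot e_i|\ge d^{-1/2}$. Join a patch to its translate by $e_i$ through a finite chain of overlapping patches. Apply Proposition \ref{P:Local} and \eqref{Eq:Chain} for energies in $[\max V_0+1,\max V_0+2]$. We find that $U(q+e_i,p)-U(q,p)$ has square integral at most $CD$ over a set of measure at least $c$. This difference is the constant $e\cdot e_i$. Hence $D\ge c$.

Part 2. [The diffusivity as a flux]. For the upper bound it suffices to treat the coordinate vectors, say $e=e_1$. Since $V_0$ is a Morse function, there is a smooth $\vartheta\ge0$ on $\T$ with $\int\vartheta=1$, such that $|\nabla V_0|\ge c_1>0$ whenever $q_1\in\operatorname{supp}\vartheta$. Let $f(q_1)$ be a periodic function with $f'=1-\vartheta$. Then $p_1=\vartheta p_1+\cB f$. Moreover
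\[
\langle\cB f,u\rangle=-\langle f,\cB u\rangle=\langle f,p_1+\gamma\cA u\rangle=0,
\]
because $f$ does not depend on $p$. Put $G(q,p)=U(q,p)-U(q,-p)$, which is periodic. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:Flux}
D=\tfrac12\langle\vartheta p_1,G\rangle\le C\Big(\int\vartheta\,G^2e^{-H/2}d\mu\Big)^{1/2}.
\end{equation}
It remains to bound the last integral by $CD$.

Part 3. [Fast particles]. Since $d\ge2$, the sphere is connected. So the patches centered at $(q_0,\bn_0)$ and $(q_0,-\bn_0)$ are joined by a chain of patches with the same $q_0$. Proposition \ref{P:Local} and \eqref{Eq:Chain} give $\int_{O_v}G^2d\mu\le\Lambda(v)D$. The sets $O_v$, for finitely many patches and $v=2^jv_0$ with $j\ge0$, cover $\{|p|\ge2v_0\}$. On $O_v$ we have $e^{-H/2}\le Ce^{-v^2/4}$. Summing over $j$,
\begin{equation}\label{Eq:Fast}
\int_{\{|p|\ge2v_0\}}G^2e^{-H/2}d\mu\le CD .
\end{equation}

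Part 4. [Slow particles]. Start the process with $q_1\in\operatorname{supp}\vartheta$ and $|p|<2v_0$, and let $t_0=10v_0/c_1$. We may assume $|\nabla\Psi|\le c_1/4$. Without friction and noise, the particle moves by $O(v_0^2)$ up to time $t_0$. We choose $v_0$ so small, depending only on $V_0$, that the force stays within $c_1/2$ of the initial value of $-\nabla V_0$ during this time. We make this choice for all $d$ coordinate directions at once. The speed at time $t_0$ is then at least $t_0c_1/2-2v_0=3v_0$. For $\gamma\le\gamma_0$, it follows that $2v_0\le|p_{t_0}|\le C$ with probability at least $1/2$.

The process $U(X_t)$ is a martingale, and $\E_\mu|U(X_{t_0})-U(X_0)|^2=2t_0D$. By time reversal, the same identity holds for the function $U(q,-p)$. Using the invariance of $\mu$ and \eqref{Eq:Fast},
\[
\int_{\{q_1\in\operatorname{supp}\vartheta,\ |p|<2v_0\}}G^2d\mu\le4\,\E_\mu|G(X_{t_0})-G(X_0)|^2+4\int_{\{2v_0\le|p|\le C\}}G^2d\mu\le CD .
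\]
Now \eqref{Eq:Flux} reads $D\le C\sqrt D$. Hence $D\le C$.

Part 5. [Removing the truncation]. We have proved \eqref{Eq:Main} for $V_J$ when $\gamma_J\le\gamma\le\gamma_0$. For $\gamma\ge\gamma_0$ it follows from Lemma \ref{L:Basic}(ii). By Lemma \ref{L:Basic}(i), we can let $J\to\infty$ for each fixed $\gamma$. Finally, $V_0$ was an arbitrary Morse function and $k_1$ can be arbitrarily large, so the potentials obtained are dense in $\cV$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Generic}]
For $j\ge1$, consider the set of $V\in\cV$ such that
\[
|D_\gamma|<\frac1j\min\big(g(\gamma),1/\gamma\big)\qquad\text{for some }\gamma<1/j .
\]
It is open by Lemma \ref{L:Basic}(i), and dense by Theorem \ref{T:Main}. On the intersection of these sets, both $|D_\gamma|/g(\gamma)$ and $\gamma|D_\gamma|$ have lower limit zero. The second has a limit, by Lemma \ref{L:Basic}(iii).
\end{proof}

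\appendix

\section{On properties of the effective diffusivity}\label{S:AppA}

The facts below are standard for smooth potentials; compare \cite{HP2}. We include proofs because our forces are not Lipschitz.

\begin{lemma}\label{L:Basic}
Let $V\in C^1(\T^d)$ and $|e|=1$.
\begin{enumerate}
\item[(i)] For fixed $\gamma$, the matrix $D_\gamma$ is well defined and continuous in $V\in C^1$.
\item[(ii)] $c\gamma(1+\gamma)^{-2}\le e\cdot D_\gamma e\le1/\gamma$, where $c>0$ depends only on $d$ and on a bound for $\|V\|_{C^1}$.
\item[(iii)] The matrix $\gamma D_\gamma$ is nondecreasing in $\gamma$. If $d=1$, it is bounded away from zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Girsanov's theorem, the law of the process on $[0,t]$ has a density with respect to the law for $V=0$. This density and its reciprocal have moments of all orders, uniformly in the initial point and for $V$ in a bounded subset of $C^1$. The density depends continuously on $V$ in $L^2$. In particular, the invariance of $\mu$ extends from smooth potentials to $C^1$ potentials.

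For $V=0$, the time-one transition probabilities from a set $\{|p|\le r\}$ dominate a multiple of a fixed probability measure $\mu_0$. By the Cauchy--Schwarz inequality, those for $V$ satisfy $P(x,A)\ge c\mu_0(A)^2$. Hence $P(x,A)+P(x',A^c)\ge c/2$ for every $A$, so these laws overlap uniformly. The function $1+|p|^2$ is a Lyapunov function. Harris' theorem, in the form given in \cite{HMS}, yields exponential ergodicity with constants that are uniform on bounded subsets of $C^1$. Thus $|\E_\mu[(e\cdot p_0)(e\cdot p_t)]|\le Ce^{-ct}$, and (i) follows by dominated convergence. From now on we may assume that $V$ is smooth.

(ii) Let $D=e\cdot D_\gamma e$. By \eqref{Eq:Cell}, $D=\langle e,\nabla_pu\rangle\le(D/\gamma)^{1/2}$, which is the upper bound. For a test function $\psi$,
\begin{equation}\label{Eq:Test}
\langle e\cdot p,\psi\rangle=\langle u,\cB\psi\rangle+\gamma\langle\nabla_pu,\nabla_p\psi\rangle .
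\end{equation}
Take $\psi=e^V\,e\cdot p$. Then $\langle u,\cB\psi\rangle=\langle\nabla_pu,\psi\nabla V\rangle$. Hence $c\le(1+\gamma)\|\nabla_pu\|$, which is the lower bound.

(iii) Let $f$ and $g$ be the odd and even parts in $p$ of $\gamma u$. They satisfy
\[
-\cA f-\gamma^{-1}\cB g=e\cdot p,\qquad\cA g+\gamma^{-1}\cB f=0,
\]
and $\gamma D=\|\nabla_pf\|^2+\|\nabla_pg\|^2$. Let $f',g',D'$ correspond to $\gamma'>\gamma$. Pairing the first equation for $\gamma'$ with $f$, and using the second equation for $\gamma$, we get
\[
\gamma D=\langle e\cdot p,f\rangle=\langle\nabla_pf',\nabla_pf\rangle+\frac\gamma{\gamma'}\langle\nabla_pg',\nabla_pg\rangle\le(\gamma'D')^{1/2}(\gamma D)^{1/2}.
\]
This proves the monotonicity. If $d=1$, take $\psi=\operatorname{sign}(p)F(H)$ in \eqref{Eq:Test}, where $F\ge0$ is a smooth bump supported above $\max V$. Then $\cB\psi=0$, and so $\gamma D\ge\langle p,\psi\rangle^2/\|\partial_p\psi\|^2>0$. This bound is continuous in $V$.
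\end{proof}

\section{Proofs of Lemmas in Sections \ref{S:Construction} and \ref{S:Passage}}\label{S:AppB}

\begin{proof}[Proof of Lemma \ref{L:Screens}]
Let $f(q)=\sum_i3^i\cos2\pi q_i$. It is not constant on any line, since among terms of equal frequency the largest coefficient exceeds the sum of the others. By analyticity and compactness, there is $\theta_0>0$ such that for every $(q,\bn)$ some $t\in[2,3]$ satisfies $|\bn\cdot\nabla f(q+t\bn)|\ge\theta_0$. Put $\theta=\theta_0/(2\max|\nabla f|)$.

Let $r$ be small, and let $\{x_i\}$ be a maximal $r$-separated subset of $\{|\nabla f|\ge\theta_0\}$. Put $\varrho_0=16r/\theta$. Call two of these points neighbors if their distance is at most $3\varrho_0$. The number of neighbors of a point is bounded independently of $r$. We can therefore move the points one at a time, each by at most $r$ along $\nabla f$, so that the values of $f$ at neighbors differ by at least $cr$.

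At each new point, place the disk of radius $\varrho_0$ orthogonal to $\nabla f$. On it $f$ varies by $O(r^2)$. Hence the disks are disjoint for small $r$. The point $q+t\bn$ found above is within $2r$ of some center, and the normal component of $\bn$ at that disk is at least $\theta$ in absolute value. So the line meets the plane of the disk within $2r+2r/\theta\le\varrho_0/4$ of the center, at a time in $[1,4]$.
\end{proof}

The remaining proofs use the following form of the stationary phase formula. All processes are stopped on leaving $\cW_1$, so that $\chi_1=1$ along them. Consider a ripple of level $l$ that carries a potential, with wavelength parameter $\lambda=\lambda_i$ and direction $\iota=\iota(i)$. The impulse it has given up to height $s$ is
\[
\cI(s)=-v^{-2}\int^s\zeta^{-1}\partial_{y_\iota}\Psi\,ds' .
\]
Along the trajectory, let $\omega=d\varphi/ds=\eta_\iota/\zeta+2b\hat s$, and let $s_*$ be its first zero. Put
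\[
\omega_0=(\lambda/L_l)^{1/2},\qquad f(\omega)=(1+\omega^2/\omega_0^2)^{-1/2}.
\]

\begin{lemma}\label{L:Kick}
If $\delta_l\ge\nu^{3/2}$, then, uniformly in the point of entry,
\[
\cI(s)=v^{-2}\sigma_l\Big[\mathbf 1_{\{s\ge s_*\}}\frac{\sin(\varphi(s_*)/\lambda+\pi/4)}{\zeta(s_*)}+O\big(\chi_0(\hat s)f(\omega(s))\big)+r(s)\Big],
\]
where $\E\sup|r|\le CL_l$ and $\E\int f(\omega)\,ds\le CL_l^2$.
\end{lemma}

\begin{proof}
Write $L=L_l$ and $\delta=\delta_l$. By the choice of $b$, we have $\chi_0=1$ at $s_*$, and $|\omega|\ge3S$ on the support of $\chi_0'$. The force is bounded, so
\[
d\omega=(2b/L+O(1))\,ds+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\nu\,ds .
\]
Similarly, $1/\zeta$ has bounded drift, and its quadratic variation grows at rate at most $C\nu$. We have $\delta^{1/2}\le\omega_0\le L^2$, and hence $\nu L/\omega_0\le\delta^{1/6}$.

Apply It\^o's formula to a primitive of $f^2$. Since $|(f^2)'|\le Cf^2/\omega_0$, the second order term is small compared with the drift. Therefore
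\begin{equation}\label{Eq:Occupation}
\E\int f^2ds\le CL\omega_0,\qquad\E\int f\,ds\le CL\omega_0^{1/2}\le CL^2 .
\end{equation}

Define the Fresnel integrals
\[
h_-(\omega)=\int_{-\infty}^0e^{\mathrm i(\omega t+bt^2/L)/\lambda}dt,\qquad h_+(\omega)=-\int_0^\infty e^{\mathrm i(\omega t+bt^2/L)/\lambda}dt .
\]
They satisfy
\[
\frac{\mathrm i\omega}\lambda h_\pm+\frac{2b}Lh_\pm'=1,\qquad h_-(0)-h_+(0)=\Big(\frac{\pi\lambda L}b\Big)^{1/2}e^{\mathrm i\pi/4}.
\]
Rotating the contour by $\pi/4$ shows that
\[
|h_\pm^{(j)}|\le C(\lambda L)^{1/2}\omega_0^{-j}f^{1+j}\qquad\text{for }\pm\omega\ge-\omega_0,\quad j=0,1,2 .
\]

By the exponential martingale inequality, the probability that $\omega$ reaches $-\omega_0$ after $s_*$ is at most $\exp(-c\omega_0/(\nu L))\le\exp(-c\delta^{-1/6})$. On that event the bound $|r|\le C/\sigma_l$ is enough. Until this happens, apply It\^o's formula to
\[
\chi_0(\hat s)\,\zeta^{-1}e^{\mathrm i\varphi/\lambda}h(\omega),
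\]
with $h=h_-$ before $s_*$ and $h=h_+$ after it. The leading drift is $\chi_0\zeta^{-1}e^{\mathrm i\varphi/\lambda}$. We estimate the other terms in $L^1$, uniformly in $s$, in units of $(\lambda L)^{1/2}$, using \eqref{Eq:Occupation}:
\begin{itemize}
\item the term with $\chi_0'$ is $O(\omega_0)$;
\item the remaining drifts of $\omega$ and $1/\zeta$, and their cross variation, give $O(L)$;
\item the term with $h''$ is $O(\nu L/\omega_0)$;
\item the martingale terms are $O((\nu L/\omega_0)^{1/2})$.
\end{itemize}
All of these are $O(L)$. Hence $\int^s\chi_0\zeta^{-1}e^{\mathrm i\varphi/\lambda}ds'$ equals
\[
\mathbf 1_{\{s\ge s_*\}}\zeta(s_*)^{-1}e^{\mathrm i\varphi(s_*)/\lambda}\big(h_-(0)-h_+(0)\big)+\chi_0\zeta^{-1}e^{\mathrm i\varphi/\lambda}h(\omega),
\]
up to an error $O((\lambda L)^{1/2}L)$. By \eqref{Eq:Ripple}, $\cI$ is the imaginary part of this integral multiplied by $v^{-2}\sigma_l(b/(\pi\lambda L))^{1/2}$.
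\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Displacement}]
Each ripple has the same form after reflection of $s$, so the two directions are treated alike. The interval meets at most $C8^{l-k}$ ripples of level $l\ge k$. By Lemma \ref{L:Kick}, the expected supremum of the total impulse from levels with $\delta_l\ge\nu^{3/2}$ is at most
\[
Cv^{-2}\sum_{l\ge k}8^{l-k}\sigma_l\le Cv^{-2}\sigma_k .
\]
On the other levels $|\nabla\Psi|\le\nu^{1/2}$ by \eqref{Eq:Size}. Together they give an impulse of at most $C\nu^{1/2}L_k\le Cw_k$.

The stochastic integrals in \eqref{Eq:sSDE} are $O(w_k)$ in $L^2$. The terms containing $\gamma/v$ contribute $O(\gamma L_k/v)=O(w_k(\gamma vL_k)^{1/2})$, and the term $\nu d$ contributes $O(w_k^2)$. This proves the bound for $E$.

The remaining coefficients in the equations for $y$ and $\eta$ differ from those of the background flow by $O(|z-\bar z|+v^{-2}|\Psi|)$, and $v^{-2}|\Psi|\le\rho_k$. Gronwall's inequality gives $\E\sup|z-\bar z|\le C\rho_k$. Integrating the equation for $y$ once more gives $\E\sup|y-\bar y|\le C\rho_kL_k$.
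\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Spread}]
We drop the index $k$ from $L,\delta,\sigma,\rho,w$. Let $\bar z(s)$ be the background solution from $z$, and put
\[
t=\frac{s-s_0}L\in[0,\tfrac12],\qquad X=(Y,P,F)=\Big(\frac{y-\bar y}{\rho L},\frac{\eta-\bar\eta}\rho,\frac{E-\bar E}w\Big).
\]
Then $|X(0)|\le C\ve$, and $\E\sup|X|\le C$ by Lemma \ref{L:Displacement}.

Call a quantity \emph{negligible} if it is $O(e^{-ck})$ outside an event of probability $O(e^{-ck})$. This property is preserved under multiplication by powers of $k$ or of $\sup|X|$. The passage can be killed only if $\sup|X|\ge cL^{-1/4}$, which has negligible probability.

Part 1. [Freezing the coefficients]. Let $\eta_0,\zeta_0$ be the values of $\eta,\zeta$ at $(s_0,z)$. Linearize $\eta/\zeta$ about $\bar z$, and freeze all coefficients at their initial values. This makes errors of order $L+\rho$, multiplied by powers of $1+\sup|X|$. The friction terms are $O((\gamma vL)^{1/2})$, and $v^{-2}|\Psi|/\rho\le L$. So, in integrated form and up to negligible errors,
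\begin{equation}\label{Eq:Frozen}
\begin{aligned}
dY&=\Big(GP-\frac w\rho\,\zeta_0^{-3}\eta_0F\Big)dt,\\
dP&=\frac w\rho\Big(\frac2{\zeta_0}\Big)^{1/2}dB'+\frac1\rho\sum_{i=1}^ne_{\iota(i)}\,d\cI_i,\\
dF&=\Big(\frac2{\zeta_0}\Big)^{1/2}(\zeta_0\,dB^0+\eta_0\cdot dB').
\end{aligned}
\end{equation}
Here $B$ is a Brownian motion in the variable $t$, and $\cI_i$ is the impulse of the $i$-th ripple. The matrix $G=\zeta_0^{-1}\mathrm{Id}+\zeta_0^{-3}\eta_0\otimes\eta_0$ is uniformly positive definite.

Let $\bar\varphi_i$ be the phase of the $i$-th ripple along $\bar z$. Since $\bar\varphi_i''=2b/L+O(1)$, it has a unique critical point, at a deterministic time $t_i$ where $\chi_0=1$. In particular, the times $t_i$ are at least $c$ apart. Define a linear map of $\R^n$ by
\[
\Gamma(x_1,\dots,x_n)=\frac1{\zeta_0}\Big(\sum_i(\tfrac12-t_i)\,x_i\,Ge_{\iota(i)},\ \sum_ix_i\,e_{\iota(i)}\Big).
\]
Each direction occurs twice among the $\iota(i)$, at separated times. So $\Gamma$ and $\Gamma^{-1}$ are bounded.

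We claim that the law of $X(\frac12)$ is within $Ck^{-1/2}$, in the Prokhorov distance, of the law of
\begin{equation}\label{Eq:Model}
X^*=\Phi X(0)+\Big(\frac{v^{-2}\sigma}\rho\,\Gamma(\sin\Xi_1,\dots,\sin\Xi_n)+\frac w\rho\,\cN_1,\ \cN_2\Big).
\end{equation}
Here $\Phi$ is the bounded propagator of the linear part of \eqref{Eq:Frozen}. The angles $\Xi_i$ are uniform, and $(\cN_1,\cN_2)$ is the centered Gaussian vector in $\R^n\times\R$ produced by $B$. The variables $X(0)$, $(\cN_1,\cN_2)$, $\Xi_1,\dots,\Xi_n$ are independent. The covariance of $(\cN_1,\cN_2)$ is bounded above and below, because the noise in $(P,F)$ is nondegenerate and $G$ is invertible.

Part 2. [The case $v^{-2}\sigma\le w/k$]. By \eqref{Eq:gammaJ}, this case includes all $k>J$. We have $\E\sup|\cI_i|\le C\rho/k$. This follows from Lemma \ref{L:Kick} if $\delta\ge\nu^{3/2}$, and from \eqref{Eq:Size} otherwise. The term containing $\Gamma$ in \eqref{Eq:Model} is also $O(1/k)$. The claim follows.

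Part 3. [The case $v^{-2}\sigma>w/k$]. Now the ripples carry a potential. Also $\nu=w^2/L\le\delta^{2/3}$, so Lemma \ref{L:Kick} applies, and $\rho L/\lambda_i\le Ck^{n+3}$.

At the time $s_*$ of the $i$-th ripple, $|\bar\varphi_i'(s_*)|\le C\rho(1+\sup|X|)$. So $s_*$ is within $CL\rho(1+\sup|X|)$ of the critical point of $\bar\varphi_i$. The value $\bar\varphi_i(s_*)$ is within $CL\rho^2(1+\sup|X|)^2$ of the critical value. Consequently, up to a negligible error,
\[
\frac{\varphi(s_*)}{\lambda_i}+\frac\pi4=\theta_i+\frac{\rho L}{\lambda_i}Y_{\iota(i)}(t_i),
\]
where $\theta_i$ depends only on $z$.

Consider the model obtained from \eqref{Eq:Frozen} by replacing $\cI_i$ with a jump at time $t_i$ of size
\[
\frac{v^{-2}\sigma}{\zeta_0}\,x_i,\qquad x_i=\sin\Big(\theta_i+\frac{\rho L}{\lambda_i}Y_{\iota(i)}(t_i)\Big).
\]
By Lemma \ref{L:Kick}, this replacement makes a negligible error both at the end of the ripple and after integration in $t$. An error in $Y$ is multiplied by at most a power of $k$ at each of the $n$ jumps. By induction on $i$, the true process and the model differ negligibly at $t=\frac12$.

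It remains to show that the phases in the model are nearly independent and uniform. Let $\kappa_1,\dots,\kappa_n$ be uniform in $\{0,\dots,k-1\}$, independent of each other and of $(X(0),B)$. Translate the initial value of $y$ by
\[
\tau=2\pi\sum_{i=1}^n\kappa_i\lambda_{i-1}e_{\iota(i)},\qquad\lambda_0=\delta .
\]
We have $|\tau|\le C\lambda_n$. Since $v\le k$, the sides of $R'$ in the $y$ directions are at least
\[
\ve k^{-2}\sigma_{k+M}L_{k+M}\ge\ve k^{n+1}\delta_{k+M}\ge k^{1/2}\lambda_n .
\]
So the translation changes the initial law by $O(k^{-1/2})$ in total variation. It changes $X(0)$ by $O(1/k)$.

For $i'>i$, the number $\lambda_{i'-1}$ is an integer multiple of $\lambda_i$. Hence, by induction on $i$, the translated model has
\[
x_i=\sin(2\pi\kappa_i/k+\Theta_i),
\]
where $\Theta_i$ depends only on $X(0)$, $B$ and $\kappa_1,\dots,\kappa_{i-1}$. Add to each of these angles an independent uniform variable in $[0,2\pi/k]$. This changes $x_i$ by $O(1/k)$. It produces angles $\Xi_i$ which are uniform modulo $2\pi$, independent of each other and of $(X(0),B)$. The endpoint of the model is affine in $x_1,\dots,x_n$, and the claim follows.

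Part 4. [The density]. The numbers $v^{-2}\sigma/\rho$ and $w/\rho$ are at most $1$, and one of them equals $1$. Suppose that $w=\rho$. Then the Gaussian vector alone gives the second term of \eqref{Eq:Model} a density bounded below on the unit cube.

Suppose instead that $v^{-2}\sigma=\rho$. The vector $(\sin\Xi_i)_i$ has density at least $\pi^{-n}$ on $(-1,1)^n$. Restrict to the event that $\cN_1$ is small, and use the joint density of $(\cN_1,\cN_2)$. We again get a density bounded below, now on a small fixed cube about the origin.

Choose $\ve$ so small that $\Phi X(0)$ lies in half of this cube. Then $X^*$ has density at least $c$ on a fixed cube about the origin. Neither this cube, nor $c$, nor $\ve$ depends on $M$.

In the variables $X$, the box $R_k$ becomes $[-1,1]^{2d-1}$, and all sides of $R'$ are at least $(\log k)^{-CM}$. For large $k_1$, this is much larger than $k^{-1/2}$. Comparing with the box $\frac12R'$, the claim gives, for small $c_0$ and $x\in c_0R_k$,
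\[
\Prob(Z\in\bar z+x+R')\ge c\,\frac{|R'|}{|R_k|}-Ck^{-1/2}.
\]
Since $|R'|/|R_k|\ge(\log k)^{-CM}$, the last term is absorbed when $k_1$ is large enough.
\end{proof}

\end{document}
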